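\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\qee}{\hfill$\diamond$}

\title{Cutting No Corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We disprove the trade-off conjecture of local certification, which says that a property of networks that can be verified at radius $1$ from certificates of $p$ bits can be verified at radius $t$ from certificates of $O(\lceil p/t \rceil)$ bits. For every large $p$, we give a property of bounded-degree networks that has $p$-bit certificates at radius $1$, and needs $\Omega(p)$ bits at every constant radius. The bound persists for $p$ and $t$ up to a constant multiple of $\log\log\log n$. It follows that no fixed number of advice bits per node suffices to solve all locally checkable labeling problems in constant time, which was known under the exponential time hypothesis. The hard instances are built from the corner-permutive rules of Salo, over a quasirandom group. The proof follows the information that a node has about the solution as its view grows, and shows that it must cross an entropy barrier.
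\end{abstract}

\section{Introduction}

A node of a network sees only its own surroundings, so it usually cannot tell whether the whole network has a given property. In \emph{local certification} \cite{KKP,GS} it gets some help. An untrusted prover writes a certificate on every node, and then each node inspects the ball of radius $t$ around itself, and accepts or rejects. If the network has the property, some choice of certificates should make all nodes accept, and otherwise no choice should. The cost is the length of the longest certificate.

Certificates that are checked at radius $1$ tend to be redundant, since neighbors are told closely related things. One may thus hope to buy shorter certificates with a larger radius \cite{OPR}. The \emph{trade-off conjecture}, which goes back to Feuilloley, Fraigniaud, Hirvonen, Paz and Perry \cite{FFHPP}, says that this always works, at a linear rate: a property that can be certified with $p$ bits at radius $1$ can be certified with $O(\lceil p/t \rceil)$ bits at radius $t$. See \cite{Fe,BFZ} for discussion.

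One way to approach the conjecture is to cut the network into small pieces, and keep only the certificates along the cuts. This settles it on trees, cycles and grids \cite{FFHPP}, and gives trade-offs on graphs with small separators \cite{FOS}. On graphs of subexponential growth, one bit per node is enough for every locally checkable labeling problem \cite{Advice}. The strongest general result we know is that of Filtser and Fischer \cite{FF}, who reach cost $O(\lceil p/t \rceil)$ on all $n$-node networks, using radius $O(t \log n)$ instead of $t$. They also refute a stronger form of the conjecture, where the saving is measured by the size of the balls.

The opposite approach is to prove lower bounds. The usual ones compare the two sides of a cut, and they weaken as $t$ grows, because a thick cut holds many certificates. For example, $k$-colorability is known to need $\Omega((\log k)/t)$ bits \cite{BFZ}. Here we prove a lower bound that does not weaken with $t$. Theorem~\ref{thm:Main} is a more precise form of the following.

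\begin{theorem}
\label{thm:Intro}
For every large enough $p$, there is a property of networks with maximum degree $5$ and inputs of constant size, such that
\begin{itemize}
\item it can be certified at radius $1$ with $p$ bits, and
\item for every $t$, certifying it at radius $t$ takes at least $p/20000$ bits.
\end{itemize}
\end{theorem}

Taking $t = p$ disproves the conjecture. The property is just satisfiability of a system of ternary constraints on $p$-bit variables. Nodes have unique identifiers, know $n$, and have unlimited computing power. The theorem also removes the exponential time hypothesis from a lower bound of Balliu, Brandt, Kuhn, Nowicki, Olivetti, Rotenberg and Suomela \cite{Advice} on computation with advice, see Corollary~\ref{cor:Advice}.

Our starting point is Salo's work \cite{Sa} on \emph{totally extremally permutive (TEP)} rules, which are constraints that can be solved uniquely for any corner of their shape. He grows a convex set so that each new cell is a corner of at most one new constraint, and concludes that legal patterns on convex sets extend, all in the same number of ways. For a verifier this is bad news: on the free group, the constraints in a finite window say nothing about the value of the solution at its center (Example~\ref{ex:Nothing}). We show that short certificates cannot repair this.

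The rough reason is the following. A sound verifier must be able to decode the solution from its view. If we enlarge the views gradually, then at some moment the solution is partly decoded. If for instance half of the cells are known, then by expansion there are markedly fewer constraints among these cells than there are cells, and the certificates have to pay the difference. The work lies in ruling out all other kinds of partial knowledge. Here permutivity is essential. Cutting off different corners of a constraint gives different formulas for one entropy, and comparing them shows that neighboring cells are about equally well known. Over a quasirandom group, such uniform partial knowledge is expensive too.

We keep the accounts with a variant of the entropy functional behind Bowen's $f$-invariant. Its monotonicity and its counting interpretation (Section~\ref{sec:Entropy}) are due to him \cite{Bo1,Bo2}, see also \cite{BS}. The picture of a decoder stuck behind a barrier is familiar from coding theory \cite{YJNP}. Identifiers are removed by a Ramsey argument, as in \cite{NS}, and the exchange of two edges in Section~\ref{sec:Switching} is the standard cut-and-paste of the subject.

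Our counterexamples have certificates much shorter than $\log n$. Thus they say nothing about weaker forms of the conjecture that allow an extra term $O(\log n)$ or a polylogarithmic factor, see Question~\ref{q:Large}.

\section{Definitions}
\label{sec:Definitions}

Logarithms are in base $2$, and $[m] = \{1, \ldots, m\}$.

A \emph{network} is a connected simple graph on $n$ nodes, with distinct \emph{identifiers} from $[n]$, and with \emph{inputs} on its nodes and half-edges. (A larger range of identifiers would only make lower bounds easier.) Given an assignment of binary strings, called \emph{certificates}, to the nodes, the \emph{view of radius $t$} at $v$ is the subgraph induced by the nodes at distance at most $t$ from $v$, rooted at $v$, with its identifiers, inputs and certificates. A \emph{verifier} is any function from views to $\{\text{accept}, \text{reject}\}$, and it may depend on $n$. It \emph{certifies} a property \emph{with $k$ bits} if every network with the property has certificates of length at most $k$ that all nodes accept, and no other network has such certificates. We only consider networks of maximum degree at most $5$.

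\begin{definition}
In an instance of $\Sat_p$, the inputs give each node $v$ two \emph{pointers} $va$ and $vb$, each leading to a neighbor or to $v$ itself, and a relation $R_v \subset (\{0,1\}^p)^3$. The instance has the property $\Sat_p$ if there is a map $x$ from nodes to $\{0,1\}^p$ such that $(x(v), x(va), x(vb)) \in R_v$ for all $v$.
\end{definition}

Using $x$ as the certificate, $\Sat_p$ is certified at radius $1$ with $p$ bits.

Let $F_2$ be the free group on $a$ and $b$, let $B_r$ be its ball of radius $r$, and let $S = \{1, a, b\}$. The translates $gS$ are called \emph{triangles}, and their three elements are their \emph{corners}. The incidence graph of elements and triangles is the $3$-regular tree.

Two permutations $a, b$ of $V = [m]$ define a right action of $F_2$ on $V$. For $U \subset V$, let $\partial U$ be the set of pairs $(v, s) \in V \times \{a, b\}$ such that exactly one of $v$ and $vs$ is in $U$. We call the action \emph{expanding} if $|\partial U| \geq |U|/4$ whenever $|U| \leq m/2$. Friedman \cite{Fr} proved that for independent uniform $a, b$ and any $\epsilon > 0$, the second eigenvalue $\lambda_2$ of the associated $4$-regular multigraph is at most $2\sqrt3 + \epsilon$ with probability tending to $1$ as $m \to \infty$. Since $|\partial U| \geq (4 - \lambda_2)|U|(1 - |U|/m)$ and $2\sqrt3 < 3.5$, a random action is expanding with probability tending to $1$.

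A \emph{labeling} is a map $\xi$ from $V$ to a finite set. We regard it as a random variable by evaluating it at a uniformly random $v \in V$. The symbols $\E$ and $H$ (Shannon entropy) always refer to this random node, the action and the labelings being fixed. We write
\[ \xi^S(v) = (\xi(v), \xi(va), \xi(vb)). \]
Note that $vs$ is uniformly distributed for every $s \in F_2$.

A finite group $A$ is \emph{$d$-quasirandom} if its nontrivial complex representations have dimension at least $d$. For a prime $\ell \geq 5$, the group $\mathrm{SL}_2(\mathbb{F}_\ell)$ has order $\ell^3 - \ell$, and is $(\ell-1)/2$-quasirandom by a theorem of Frobenius. We need Gowers' mixing inequality \cite{Go,BNP}: if $A$ is $d$-quasirandom of order $q$, then for all $Y_1, Y_2, Y_3 \subset A$ and $y \in A$,
\begin{equation}
\label{eq:Gowers}
|\{ z \in Y_1 \times Y_2 \times Y_3 \;|\; z_1 z_2 z_3 = y \}| \leq \frac{|Y_1||Y_2||Y_3|}{q} + \sqrt{\frac{q |Y_1||Y_2||Y_3|}{d}}.
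\end{equation}

\section{Entropy}
\label{sec:Entropy}

\begin{definition}
For a labeling $\xi$, let $\Phi(\xi) = H(\xi^S) - 2H(\xi)$.
\end{definition}

By subadditivity, $\Phi(\xi) \leq H(\xi)$. We write $\Phi(\xi, \eta)$ for the value of $\Phi$ on the labeling $v \mapsto (\xi(v), \eta(v))$.

\subsection{Growing a view}

For $s \in S$, define the labeling $E_s \xi$ by $E_s \xi(v) = \xi^S(vs^{-1})$. In words, each node copies the labels of the triangle in which it is the corner $s$. In particular $E_s\xi(v)$ determines $\xi(v)$.

\begin{lemma}
\label{lem:Monotone}
We have $\Phi(E_s \xi) \leq \Phi(\xi)$.
\end{lemma}

\begin{proof}
Let $\xi' = E_s \xi$. Given $\xi^S(v)$, the label $\xi'(vs) = \xi^S(v)$ is known. At each of the other two corners, $\xi'$ has conditional entropy at most $H(\xi' \mid \xi) = H(\xi') - H(\xi)$. Thus $H((\xi')^S) \leq H(\xi^S) + 2H(\xi') - 2H(\xi)$.
\end{proof}

\begin{definition}
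The \emph{chain} of a labeling $\xi_0$ is the sequence $\xi_0, \xi_1, \xi_2, \ldots$ obtained by applying $E_1, E_a, E_b, E_1, E_a, E_b, \ldots$ in turn.
\end{definition}

The chain plays the role of the anti-shellings of \cite{Sa}. The label $\xi_j(v)$ records the pattern $g \mapsto \xi_0(vg)$ on a shape $W_j \subset F_2$, where $W_0 = \{1\}$ and an application of $E_s$ replaces $W_j$ by $s^{-1}SW_j$. Every $s^{-1}S$ contains $1$, and together they cover $B_1$. Hence
\begin{equation}
\label{eq:Ball}
W_{3r} \supset B_r \quad \text{for all } r \geq 0.
\end{equation}

\subsection{Random actions}

On a random action, no additional labeling can push $\Phi$ much below the entropy of independent labels.

\begin{lemma}
\label{lem:Typical}
Let $\Omega$ and $L$ be finite sets, and $K = |\Omega||L|$. Choose $a, b \in \Sym(V)$ and $\omega : V \to \Omega$ independently and uniformly. With probability at least $1 - (m+1)^{3K^3} 2^{-m}$, every $\gamma : V \to L$ satisfies
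\[ \Phi(\omega, \gamma) \geq \log |\Omega| - 1. \]
\end{lemma}

\begin{proof}
Let $\lambda$ be a possible distribution of $\zeta^S$ for $\zeta : V \to \Omega \times L$. Its three marginals are equal, say to $\nu$. Fix a labeling $\zeta$ with distribution $\nu$. There are $\prod_i (m\nu_i)! / \prod_\tau (m\lambda_\tau)!$ ways to prescribe $\zeta(va)$ and $\zeta(vb)$ at every node $v$ so that the triples have distribution $\lambda$, and each prescription is realized by $\prod_i (m\nu_i)!^2$ pairs $(a, b)$. Summing over $\zeta$, the expected number of labelings whose triples have distribution $\lambda$ is
\[ \binom{m}{m\lambda} \binom{m}{m\nu}^{-2} \leq (m+1)^{2K} \, 2^{m(H(\lambda) - 2H(\nu))}, \]
by the usual bounds $(m+1)^{-K} 2^{mH(\nu)} \leq \binom{m}{m\nu}$ and $\binom{m}{m\lambda} \leq 2^{mH(\lambda)}$ on multinomial coefficients. The first component of a given $\zeta$ equals $\omega$ with probability $|\Omega|^{-m}$, independently of $a$ and $b$. So each $\lambda$ with $H(\lambda) - 2H(\nu) < \log|\Omega| - 1$ arises from some $(\omega, \gamma)$ with probability at most $(m+1)^{2K} 2^{-m}$. There are at most $(m+1)^{K^3}$ choices of $\lambda$.
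\end{proof}

We also record the form in which expansion is used.

\begin{lemma}
\label{lem:Poincare}
If the action is expanding, then every $f : V \to \mathbb{R}$ satisfies
\[ \E|f - \E f| \leq 8 \big( \E|f(v) - f(va)| + \E|f(v) - f(vb)| \big). \]
\end{lemma}

\begin{proof}
We may assume $0$ is a median of $f$. For $\tau > 0$, the sets $\{f > \tau\}$ and $\{f < -\tau\}$ have at most $m/2$ elements. Applying expansion to them and integrating over $\tau$ gives $\E|f(v) - f(va)| + \E|f(v) - f(vb)| \geq \E|f|/4$. Finally, $\E|f - \E f| \leq 2\E|f|$.
\end{proof}

\section{TEP rules}
\label{sec:TEP}

In this section, $A$ is a finite group of order $q$.

\begin{definition}
A \emph{rule} is a set of the form
\[ \T = \{ z \in A^S \;|\; \pi_1(z_1) \pi_a(z_a) \pi_b(z_b) = y \}, \]
where $\pi_1, \pi_a, \pi_b \in \Sym(A)$ and $y \in A$. Given $x : V \to A$, a labeling $\xi$ is \emph{adapted} to $x$ if a rule is attached to each of its possible values, so that $x^S(v)$ belongs to the rule attached to $\xi(v)$ for all $v$.
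\end{definition}

Every rule is TEP in the sense of \cite{Sa}: any values at two corners extend in exactly one way to the third. If $\xi$ is adapted, so is every labeling in its chain. We think of $x$ as a hidden solution, and of $\xi(v)$ as what the node $v$ knows.

\begin{definition}
The \emph{information} and the \emph{defect} of an adapted labeling $\xi$ are
\[ I(\xi) = \log q - H(x \mid \xi), \qquad D(\xi) = 2H(x \mid \xi) - H(x^S \mid \xi^S). \]
\end{definition}

By the chain rule for entropy,
\begin{equation}
\label{eq:Defect}
D(\xi) = \Phi(\xi) - \Phi(x, \xi).
\end{equation}
These definitions also make sense for invariant random labelings of $F_2$, and we use that setting for examples.

\begin{example}
\label{ex:Nothing}
Let $x : F_2 \to A$ have independent uniform values, and let $y(g) = x(g)x(ga)x(gb)$. Let $\xi(g)$ be the pattern of $y$ on $gW$, where $W \ni 1$ is finite. List the triangles starting from $S$, so that each meets the union of the earlier ones in a single corner. As in \cite{Sa}, each new value of $y$ involves a fresh corner, so it is uniform and independent of $x$ on the earlier triangles. Hence $H(x \mid \xi) = \log q$ and $H(x^S \mid \xi^S) = 2\log q$. That is, $I(\xi) = D(\xi) = 0$, however large $W$ is. \qee
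\end{example}

\subsection{Information and defect}

The defect limits how fast information can be gained.

\begin{lemma}
\label{lem:Step}
If $\xi$ is adapted, then $0 \leq I(E_s\xi) - I(\xi) \leq D(\xi)$ for all $s \in S$.
\end{lemma}

\begin{proof}
The first inequality holds because $E_s\xi$ determines $\xi$. Let $s' \in S \setminus \{s\}$. Given $\xi^S(v)$, the values $x(vs)$ and $x(vs')$ determine the third corner. Therefore
\begin{align*}
H(x^S \mid \xi^S) &\leq H(x(vs) \mid \xi^S(v)) + H(x(vs') \mid \xi(vs')) \\
&= H(x \mid E_s\xi) + H(x \mid \xi),
\end{align*}
which is the second inequality.
\end{proof}

The next lemma is the heart of the proof. It says that a moderate amount of information forces a proportional defect.

\begin{lemma}
\label{lem:Gap}
Suppose the action is expanding, $A$ is $d$-quasirandom, and $\xi$ is adapted. If $I(\xi) \leq \frac13 \log d$, then $I(\xi) \leq 1000(D(\xi) + 2)$.
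\end{lemma}

\begin{proof}
Write $I = I(\xi)$ and $D = D(\xi) \geq 0$. Let $\mu_l$ be the conditional distribution of $x$ given $\xi = l$. Let $\mu(v) = \mu_{\xi(v)}(x(v))$ be the conditional probability of the true value at $v$, and similarly let $\mu^*(v)$ be the conditional probability that $x^S = x^S(v)$ given $\xi^S = \xi^S(v)$. The function $\iota(v) = \log (q\mu(v))$ has mean $I$.

We first show that $\iota$ is concentrated. For each corner $s \in S$, let
\[ Z_s(v) = \log \mu^*(v) - \sum_{s' \in S \setminus \{s\}} \log \mu(vs'). \]
Then $\E Z_s = D$. Condition on $\xi^S(v) = (l_1, l_a, l_b)$, and let $\T$ be the rule attached to $l_1$. For any $Y \subset A^S$, the conditional expectation of $2^{-Z_s} \, 1_{\{x^S \in Y\}}$ is at most
\begin{equation}
\label{eq:Corner}
\sum_{z \in \T \cap Y} \; \prod_{s' \in S \setminus \{s\}} \mu_{l_{s'}}(z_{s'}).
\end{equation}
For $Y = A^S$ this sum is $1$, because cutting off the corner $s$ is a bijection from $\T$ to $A^{S \setminus \{s\}}$. Thus $\E 2^{-Z_s} \leq 1$. As $|u| \leq u + 2 \cdot 2^{-u}$ for real $u$, we get $\E|Z_s| \leq D + 2$. Now compare two corners:
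\[ \iota(v) - \iota(vs) = Z_1(v) - Z_s(v). \]
By Lemma~\ref{lem:Poincare}, $\E|\iota - I| \leq 32(D+2)$.

Let $w = 192(D+2)$, and let $G$ be the event that $|\iota(vs) - I| \leq w$ for all three $s \in S$. By Markov's inequality, $G$ has probability at least $1/2$, and $Z_b > 4(D+2)$ has probability at most $1/4$. Consequently
\begin{equation}
\label{eq:Lower}
\E[2^{-Z_b} 1_G] \geq 2^{-2 - 4(D+2)}.
\end{equation}

We bound the same quantity from above. Given $\xi^S(v) = (l_1, l_a, l_b)$, the event $G$ says that $x^S(v) \in Y_1 \times Y_a \times Y_b$, where
\[ Y_s = \{ z \in A \;|\; 2^{I-w} \leq q \mu_{l_s}(z) \leq 2^{I+w} \}. \]
Each $Y_s$ has at most $q 2^{w-I}$ elements. Apply \eqref{eq:Gowers} to the images of these sets under the three permutations in the rule. It shows that the sum \eqref{eq:Corner} has at most $q^2(2^{3(w-I)} + 2^{3(w-I)/2} d^{-1/2})$ terms, and each term is at most $2^{2(I+w)}/q^2$. Since $d \geq 2^{3I}$,
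\[ \E[2^{-Z_b} 1_G] \leq 2^{5w - I} + 2^{7w/2 + I/2} d^{-1/2} \leq 2^{1 + 5w - I}. \]
Together with \eqref{eq:Lower}, this gives $I \leq 3 + 964(D+2) \leq 1000(D+2)$.
\end{proof}

\begin{example}
Quasirandomness is needed. Let $A = \Z/q\Z$, and split it into $N$ intervals of equal length. With $x$ and $y$ as in Example~\ref{ex:Nothing}, let $\xi(g)$ consist of $y(g)$ and the interval containing $x(g)$. Then $I(\xi) = \log N$. Given the three intervals on $S$, the sum $y(1)$ has at most $3q/N$ possible values, while $y(a)$ and $y(b)$ are independent of $x^S$. So $D(\xi) \leq \log 3$ for every $N$. \qee
\end{example}

\subsection{The barrier}

\begin{theorem}
\label{thm:Barrier}
Suppose the action is expanding and $A$ is $d$-quasirandom. Let $x : V \to A$ satisfy $H(x) \geq \log q - 1$, and let $\xi_0, \ldots, \xi_J$ be the beginning of the chain of an adapted labeling. Suppose that for some real numbers $h$ and $\Delta$,
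\begin{itemize}
\item $\Phi(x, \xi_j) \geq h$ for all $j \leq J$,
\item $H(\xi_0) \leq h + \Delta$, and
\item $I(\xi_J) > \frac13 \log d$.
\end{itemize}
Then $\frac13 \log d \leq 1001\Delta + 2001$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:Monotone}, $\Phi(\xi_j) \leq \Phi(\xi_0) \leq h + \Delta$. So \eqref{eq:Defect} gives $D(\xi_j) \leq \Delta$ for all $j \leq J$. In particular $\Delta \geq 0$.

Next we bound the initial information. Let $\eta = (x, \xi_0)$. The labels $\eta(v)$ and $\eta(vb)$ determine $x(va)$, by solving the rule for that corner. Thus $H(\eta^S) \leq 2H(\eta) + H(\eta \mid x)$, that is, $h \leq \Phi(\eta) \leq H(\eta) - H(x)$. It follows that
\[ H(x \mid \xi_0) = H(\eta) - H(\xi_0) \geq H(x) - \Delta, \]
so $I(\xi_0) \leq \Delta + 1$.

If $I(\xi_0) > \frac13 \log d$, we are done. Otherwise there is a $j < J$ with $I(\xi_j) \leq \frac13 \log d < I(\xi_{j+1})$. By Lemmas~\ref{lem:Step} and~\ref{lem:Gap},
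\[ \tfrac13 \log d < I(\xi_j) + \Delta \leq 1000(\Delta + 2) + \Delta. \qedhere \]
\end{proof}

\section{A hard instance}
\label{sec:Hard}

We now build a satisfiable instance on which any accepted certificates give a labeling as in Theorem~\ref{thm:Barrier}. Throughout this section, $p$ is larger than a suitable absolute constant, $t \geq 1$ and $k \leq p$.

By Bertrand's postulate, pick a prime $\ell \in [2^{p/3-1}, 2^{p/3}]$. The group $A = \mathrm{SL}_2(\mathbb{F}_\ell)$ has order $q \leq 2^p$, and we identify it with a subset of $\{0,1\}^p$. It is $d$-quasirandom for $d = (\ell-1)/2$, and $\log d \geq p/3 - 3$. Set
\[ \delta = 10^{-5}, \quad Q = \lceil 2^{\delta p} \rceil, \quad r = 2t + 10^6, \quad M = 100|B_r|^2, \quad J = 3(r+1). \]
Let
\begin{align*}
\Omega_0 &= \Sym(A)^3 \times [Q]^A \times [M], & \Omega &= A \times \Omega_0, \\
L_0 &= \Omega_0 \times A \times [Q] \times \{0,1\}^{\leq k}, & L &= L_0^{3^J}.
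\end{align*}
The number of nodes in the hard part of the network will be $m = (|\Omega||L|)^4$. Note that $M$ and $\log m$ are both $2^{O(p+t)}$.

\subsection{Planted solutions}

Choose $a, b \in \Sym(V)$ and $\omega : V \to \Omega$ independently and uniformly. Thus each node $v$ gets a hidden value $x(v) \in A$, three permutations $\pi_{v,1}, \pi_{v,a}, \pi_{v,b}$, a \emph{hash function} $\phi_v : A \to [Q]$, and a \emph{color} $\kappa(v) \in [M]$. Let
\[ y(v) = \pi_{v,1}(x(v)) \, \pi_{v,a}(x(va)) \, \pi_{v,b}(x(vb)), \]
and let $\T_v$ be the rule given by these permutations and $y(v)$. The relation at $v$ is
\[ R_v = \{ z \in \T_v \;|\; \phi_v(z_1) = \phi_v(x(v)) \}. \]
Clearly $x$ is a solution. The hash functions reveal little about $x$, and their purpose is to make it robustly unique.

\begin{definition}
A node $w$ is \emph{rigid} if $x'(w) = x(w)$ for every $x' : V \to A$ that satisfies $\phi_v(x'(v)) = \phi_v(x(v))$ for all $v$, and satisfies $(x')^S(v) \in \T_v$ for all but at most two $v$.
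\end{definition}

\begin{lemma}
\label{lem:Rigid}
Condition on $a$, $b$ and $x$, and suppose $g \mapsto wg$ is injective on $B_{r-1}$. Then $w$ is rigid with probability at least $99/100$.
\end{lemma}

\begin{proof}
Say two nodes are \emph{linked} if they lie in a common set $vS$. Each node is linked to at most six others. Suppose $x'$ shows that $w$ is not rigid. Let $U$ be the component of $w$, with respect to links, in the set where $x'$ and $x$ differ. Let $j = |U|$, and let $N = US^{-1}$ be the set of those $v$ for which $vS$ meets $U$. On these sets $vS$, the map $x'$ agrees with $x$ outside $U$.

We always have $|N| \geq j$. If $j \leq 4/\delta$, then $U$ lifts to a linked subset of $B_{2j}$ with $j$ elements. Since the incidence graph of $F_2$ is a $3$-regular tree, the lift meets $2j+1$ triangles. As $2j + 1 \leq r-1$, we get $|N| \geq 2j+1 \geq j+2$ in this case.

There are at most $36^j$ choices for $U$, by traversing a spanning tree. There are at most $(3j)^2 \leq 9^j$ choices for two nodes of $N$ whose rules may fail, and $(q-1)^j$ choices for $x'|_U$. Fix these choices. The hash conditions on $U$ hold with probability $Q^{-j}$. For $v \in N$, pick $s \in S$ with $x'(vs) \neq x(vs)$, and condition on $\pi_{v,s}(x(vs))$ and on the other two permutations at $v$. Then $\pi_{v,s}(x'(vs))$ is uniform on $q-1$ values, and at most one of them satisfies the rule. All these conditions are independent. Summing over $x'|_U$, the probability is at most
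\[ (q-1)^{j - |N| + 2} \, Q^{-j} \leq Q^{-j/2}, \]
where for $j > 4/\delta$ we used $q^2 \leq Q^{j/2}$. Altogether, $w$ fails to be rigid with probability at most $\sum_{j \geq 1} (324/\sqrt{Q})^j \leq 1/100$.
\end{proof}

\begin{definition}
A node $v$ is \emph{good} if the colors $\kappa(vg)$ for $g \in B_r$ are pairwise distinct, the node $1 \in V$ is not in $vB_r$, and $v$, $va$ and $vb$ are rigid.
\end{definition}

In particular, $g \mapsto vg$ is injective on $B_r$ when $v$ is good.

\begin{lemma}
\label{lem:Instance}
There is a choice of $a$, $b$ and $\omega$ such that
\begin{itemize}
\item the action is expanding,
\item $\Phi(\omega, \gamma) \geq \log|\Omega| - 1$ for all $\gamma : V \to L$, and
\item at least half of the nodes are good.
\end{itemize}
\end{lemma}

\begin{proof}
Each of the first two items holds with probability at least $0.9$, by Friedman's theorem and by Lemma~\ref{lem:Typical} with $m = K^4$.

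For the third, take a uniformly random $v$ and reveal $vB_r$ one edge at a time. Each new endpoint is uniform among at least $m - |B_r|$ nodes, so $g \mapsto vg$ fails to be injective with probability at most $|B_r|^2/(m - |B_r|) \leq 1/100$. If it is injective, a color repeats with probability at most $|B_r|^2/M = 1/100$, and by Lemma~\ref{lem:Rigid} one of $v, va, vb$ is not rigid with probability at most $3/100$. The ball contains the node $1$ with probability at most $|B_r|/m \leq 1/100$. So the expected fraction of nodes that are not good is at most $0.06$, and the third item fails with probability at most $0.12$.
\end{proof}

\subsection{Identifiers}

Now let $n \geq 2^{m^{M+2}}$, and fix a verifier of radius $t$ that certifies $\Sat_p$ on $n$-node networks with $k$ bits.

An element of $L_0$ specifies a color, a relation and a certificate. Namely, its $A$-component is read as $y(v)$, and its $[Q]$-component as $\phi_v(x(v))$. A \emph{rainbow pattern} is a map $B_t \to L_0$ with pairwise distinct colors. Together with identifiers for the elements of $B_t$, it describes a view whose graph and pointers are those of the ball $B_t$ in the Cayley graph of $F_2$.

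\begin{lemma}
\label{lem:Ramsey}
There are disjoint sets $C_1, \ldots, C_M \subset [n]$ of size $m$ with the following property. If in a rainbow pattern each element of color $i$ gets an identifier from $C_i$, then the decision of the verifier depends only on the pattern.
\end{lemma}

\begin{proof}
Take disjoint sets $N_1, \ldots, N_M \subset [n]$ of size $\lfloor n/M \rfloor$. A tuple in $\prod_i N_i$ gives one identifier for each color, so it determines a decision for every rainbow pattern. There are at most $m$ rainbow patterns. Hence the tuples in some set $X \subset \prod_i N_i$ of density at least $2^{-m}$ all give the same decisions.

It is enough to find a box $\prod_i C_i \subset X$, which we do as in Erd\H{o}s' box theorem \cite{Er}. Sample $m$ independent uniform elements from each $N_i$. By Jensen's inequality, applied once in each coordinate, all $m^M$ resulting tuples lie in $X$ with probability at least $2^{-m^{M+1}}$. Some element is sampled twice with probability at most $Mm^2/\lfloor n/M \rfloor$, which is smaller.
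\end{proof}

Fix $a$, $b$ and $\omega$ as in Lemma~\ref{lem:Instance}. Join each $v \in V$ to $va$ and $vb$, omitting loops and repeated edges, and give it these pointers and the relation $R_v$. Give $v$ the $v$th element of $C_{\kappa(v)}$ as its identifier. Attach a path of $n - m$ further nodes to the node $1$. These get the remaining identifiers, point to themselves, and have the full relation.

The result is a connected network of maximum degree at most $5$, and it has the property $\Sat_p$. Fix certificates $\beta$ of length at most $k$ that all nodes accept. Define $\xi_0 : V \to L_0$ by
\[ \xi_0(v) = \big( \pi_{v,1}, \pi_{v,a}, \pi_{v,b}, \phi_v, \kappa(v), \; y(v), \; \phi_v(x(v)), \; \beta(v) \big). \]
This labeling is adapted to $x$. Let $\xi_0, \xi_1, \ldots$ be its chain.

\subsection{Switching}
\label{sec:Switching}

Soundness of the verifier forces the certificates to reveal the solution.

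\begin{lemma}
\label{lem:Switch}
If $u$ and $v$ are good and $\xi_0(ug) = \xi_0(vg)$ for all $g \in B_r$, then $x(ua) = x(va)$.
\end{lemma}

\begin{proof}
Assume $u \neq v$. Then $uB_r$ and $vB_r$ are disjoint. Indeed, if $ug = vg'$ with $g, g' \in B_r$, then $\kappa(ug) = \kappa(vg') = \kappa(ug')$, so $g = g'$ and $u = v$.

Exchange the $a$-pointers of $u$ and $v$, together with the corresponding edges, and keep all identifiers, relations and certificates. Write $*$ for the new action. For a reduced word $g \in B_r$, induction on the length shows that the pair $(u * g, v * g)$ is $(vg, ug)$ if $g$ begins with $a$, and is $(ug, vg)$ otherwise. Thus the new balls of radius $r$ around $u$ and $v$ are again injective images of $B_r$. They avoid the node $1$, and carry the same pattern of $\xi_0$ as the old ones.

The new graph is connected. Otherwise the new action has an orbit $U$ with $|U| \leq m/2$. In the old action $\partial U \subset \{(u, a), (v, a)\}$, so by expansion $|U| \leq 8$ and $U$ contains one of $u, ua, v, va$. But the new orbits of these nodes contain a copy of $B_r$.

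All nodes still accept. A node at distance more than $t$ from $\{u, ua, v, va\}$ has the same view as before. Any other node is $u * g$ or $v * g$ for some $g \in B_{t+1}$. Since $gB_{t+1} \subset B_r$, its view is described by the same rainbow pattern as the old view at $ug$, so it accepts by Lemma~\ref{lem:Ramsey}.

Therefore the new network has a solution $x'$. On $V$, it satisfies all the hash conditions, and all the rules of the old network except possibly those at $u$ and $v$. By rigidity, $x'$ agrees with $x$ at $u$, $va$ and $ub$. Hence $\T_u$ contains both $(x(u), x(va), x(ub))$ and $(x(u), x(ua), x(ub))$. Two corners determine the third, so $x(ua) = x(va)$.
\end{proof}

\begin{lemma}
\label{lem:Decoded}
We have $I(\xi_J) \geq \frac12 \log q - 1$.
\end{lemma}

\begin{proof}
By \eqref{eq:Ball}, $\xi_J(va)$ determines the pattern of $\xi_0$ on $vB_r$. By the previous lemma, it thus determines $x(va)$ when $v$ is good. Conditioning on whether $v$ is good costs at most one bit, and at least half of the nodes are good. So $H(x \mid \xi_J) \leq 1 + \frac12 \log q$.
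\end{proof}

\section{The trade-off conjecture and advice}

\begin{theorem}
\label{thm:Main}
There are absolute constants $p_0$ and $C$ such that the following holds whenever $p \geq p_0$, $t \geq 1$ and $\log\log\log n \geq C(p+t)$. If a verifier of radius $t$ certifies $\Sat_p$ on $n$-node networks of maximum degree at most $5$ with $k$ bits, then $k \geq p/20000$.
\end{theorem}

\begin{proof}
We may assume $k \leq p$. Since $(M+2)\log m = 2^{O(p+t)}$, for large enough $C$ we have $n \geq 2^{m^{M+2}}$, and the construction of Section~\ref{sec:Hard} applies. We check the assumptions of Theorem~\ref{thm:Barrier}, with
\[ h = \log|\Omega| - 1, \qquad \Delta = \log Q + k + 2. \]

Lemma~\ref{lem:Instance} with a constant $\gamma$ gives $h \leq \Phi(\omega) \leq H(\omega) \leq H(x) + \log|\Omega_0|$, so $H(x) \geq \log q - 1$. For $j \leq J$, the labeling $\xi_j$ takes values in $L_0^{3^j}$, which embeds in $L$. The labelings $(x, \xi_j)$ and $(\omega, \xi_j)$ determine each other, so $\Phi(x, \xi_j) \geq h$ by the same lemma. We have $|L_0| \leq |\Omega| \, Q \, 2^{k+1}$, so $H(\xi_0) \leq h + \Delta$. Finally, $I(\xi_J) > \frac13 \log d$ by Lemma~\ref{lem:Decoded}.

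Using $\log d \geq p/3 - 3$ and $\log Q \leq \delta p + 1$, the conclusion of Theorem~\ref{thm:Barrier} gives
\[ p/9 - 1 \leq 1001(\delta p + k + 3) + 2001. \]
For large $p$ this implies $1001k \geq p/10$.
\end{proof}

Theorem~\ref{thm:Intro} follows. The conjecture cannot be rescued by letting its hidden constant depend on the property.

\begin{corollary}
There is a family of networks of maximum degree at most $5$, and a property of them, that can be certified at radius $1$ with $p(n) = \Theta(\log\log\log n)$ bits, and needs $\Omega(p(n))$ bits at radius $p(n)$.
\end{corollary}

\begin{proof}
Let $p(n) = \lfloor (\log\log\log n)/2C \rfloor$. For large $n$, take as the $n$-node members of the family the instances of $\Sat_{p(n)}$, and as the property their satisfiability.
\end{proof}

A \emph{locally checkable labeling problem} \cite{NS} asks for an output from a finite set at each node of a bounded-degree network with finitely many possible inputs, subject to constraints of bounded radius. It is \emph{solved at radius $t$ with $k$ bits of advice} if there is a function from views of radius $t$ to outputs such that, on every solvable instance, some assignment of strings of length at most $k$ to the nodes makes it produce a solution. The following was shown in \cite{Advice} under the exponential time hypothesis.

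\begin{corollary}
\label{cor:Advice}
For every $k$, there is a locally checkable labeling problem that cannot be solved with $k$ bits of advice at any constant radius.
\end{corollary}

\begin{proof}
Take $p \geq p_0$ with $p > 20000k$, and consider the problem of outputting a solution to an instance of $\Sat_p$. Suppose it is solved at radius $t$ with $k$ bits of advice. At radius $t+1$, a node can compute the outputs of itself and its neighbors, and check its relation. This certifies $\Sat_p$ with $k$ bits, contrary to Theorem~\ref{thm:Main}.
\end{proof}

The triple logarithm has two sources. Lemma~\ref{lem:Typical} needs more nodes than possible labels, and Lemma~\ref{lem:Ramsey} needs many more identifiers than nodes. The first restriction alone keeps our method from reaching certificates longer than $\log n$.

\begin{question}
\label{q:Large}
Does the trade-off conjecture fail also for $p \geq \log n$? Is there a property for which $\Omega(p)$ bits are needed all the way up to radius $\Omega(\log n)$, matching \cite{FF}?
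\end{question}

We also do not know whether the algebra can be traded for a more familiar constraint.

\begin{question}
Does $k$-colorability need $\Omega(\log k)$ bits at every constant radius?
\end{question}

\end{document}
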